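\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{RC}{Rank Criteria for $0/1$ Relaxations}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cube}{\{0,1\}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Dep}{\operatorname{Dep}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ml}{M_{\ell}}

\begin{document}

\title{Low Rank Moment Matrices on the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the rank of a moment matrix on the Boolean hypercube must be to force it to come from points of the cube. Over any field, and in any number of variables, a moment matrix of order $d$ and rank $r<\binom{2d}{d}$ is a linear combination of at most $r\sqrt d$ point evaluations, and these points solve every quadratic equation that the matrix satisfies. The threshold $\binom{2d}{d}$ is exact. We give applications in optimization, real algebraic geometry and coding theory. In particular, the least rank of a pseudo-expectation of degree $2d$ that is not an expectation is $2^{d+1}-2$, and the Grigoriev--Laurent knapsack functional has the least rank among pseudo-expectations for infeasible quadratic systems. The proofs use an inequality for Hilbert functions of subsets of the cube and elementary linear algebra.
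\end{abstract}

\maketitle

\section{Introduction}

Moment relaxations replace a search over $\cube^n$ by a search over linear functionals on polynomials of bounded degree \cite{Lasserre},\cite{Parrilo}. Points of the cube give functionals whose moment matrices have rank one, but the relaxation also contains functionals that correspond to no solution of the original problem. This paper is about the following problem: how small can the rank of such a spurious functional be?

Let $\FF$ be a field and let $R$ be the ring of $\FF$-valued functions on $\cube^n$. The monomials $x_S=\prod_{i\in S}x_i$ form a basis of $R$. We write $R_j$ for the span of the $x_S$ with $|S|\le j$, so that $R_j=0$ for $j<0$. For $d\geq 1$, the \textit{moment matrix} of a linear functional $\ell\in R_{2d}^*$ is
$$\ml=\big(\ell(x_Sx_T)\big)_{|S|,|T|\le d}.$$
Let $\ev_v$ denote evaluation at $v\in\cube^n$. A \textit{decomposition} of $\ell$ is an expression
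$$\ell=\sum_{v\in\Gamma}c_v\ev_v\qquad\text{with}\quad \Gamma\subseteq\cube^n\quad\text{and all}\quad c_v\neq0.$$
We call the points of $\Gamma$ its \textit{atoms} and the $c_v\in\FF$ its \textit{weights}. Every functional has a decomposition, and $\rank\ml$ is at most the number of atoms. We say that $\ell$ \textit{satisfies} a system of equations $f_i=0$ from $R_e$ if $\ell(f_iq)=0$ for all $i$ and all $q\in R_{2d-e}$.

When $\FF=\RR$, a functional with $\ell(1)=1$ and $\ml$ positive semidefinite is called a \textit{pseudo-expectation} of degree $2d$. These are the feasible points of the Lasserre relaxation of order $d$. We call $\ell$ an \textit{expectation} if it comes from a probability distribution on the cube.

Rank conditions for these relaxations go back to Anjos and Wolkowicz \cite{AW} and to Laurent \cite{Laurent04}. In the setting of Max-Cut they showed, for $d=2$ and for all $d$ respectively, that a pseudo-expectation of rank at most $d$ is an expectation. The least rank at which this conclusion fails is the \textit{Hankel index}, in the sense of Blekherman, Sinn and Velasco \cite{BSV}, of the $d$-th Veronese embedding of the cube. The problem without positivity arises in hardness of approximation. The following bounds are known. The first is a theorem about forms on $\RR^n$, which we specialize to the cube.

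\begin{theorem}\label{THM Previous}
Let $\ell\in R_{2d}^*$.
\begin{enumerate}
\item \textup{(Blekherman \cite{PGI})} If $d\ge3$ and $\ell$ is a pseudo-expectation with $\rank\ml\le 3d-3$, then $\ell$ is an expectation.
\item \textup{(Guruswami, Ren and Tang \cite{GRT})} If $\FF$ is finite, $\ell\ne0$ satisfies a system of quadratic equations, and $\rank\ml\le d$, then the system has a solution in $\cube^n$.
\end{enumerate}
\end{theorem}

Exponential bounds are available in two cases. In characteristic $2$, the authors of \cite{GRT} reach rank $2^{\Omega(d)}$ for systems encoding $3$-SAT, using work of Khot and Saket \cite{KhotSaket} and of Dinur and Guruswami \cite{DG}. For pseudo-expectations, the flat extension theorem of Curto and Fialkow \cite{CF} handles all ranks below $2^d$. Indeed, if $\ml$ is not flat, then some column $x_P$ with $|P|=d$ is not a combination of columns of lower degree, and the indicator functions of the $2^d$ assignments to $P$ are nonzero and orthogonal with respect to $\ml$.

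We find the exact thresholds in both parts of Theorem \ref{THM Previous}. They follow from a single decomposition theorem, which holds over every field and does not use positivity.

\section{Results}\label{SEC Results}

For $0\le m\le 2d$ put
$$\rho_d(m)=\sum_{i=m-d}^{d}\binom mi,$$
where $\binom mi=0$ unless $0\le i\le m$. Thus $\rho_d(m)=2^m$ for $m\le d$, and
$$\rho_d(d+1)=2^{d+1}-2,\qquad\qquad \rho_d(2d-1)=\rho_d(2d)=\binom{2d}{d}.$$

\begin{theorem}\label{THM Main}
Let $\FF$ be any field, let $\ell\in R_{2d}^*$ and let $0\le m\le 2d-1$. If $\rank\ml<\rho_d(m)$, then $\ell$ has a unique decomposition with fewer than $2^m$ atoms. Its number of atoms $N$ satisfies
$$\rank\ml\ \le\ N\ \le\ \frac{2^m}{\rho_d(m)}\rank\ml.$$
In particular, if $\rank\ml<\binom{2d}{d}$ then $\ell$ has a decomposition with at most $\sqrt d\,\rank\ml$ atoms.

For every $n\ge m$ there is a functional of rank $\rho_d(m)$ all of whose decompositions have at least $2^m$ atoms. Over $\RR$, the number of atoms needed by functionals of rank $\binom{2d}{d}$ is unbounded as $n$ grows.
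\end{theorem}

The decomposition can be computed with a number of field operations polynomial in $\dim R_{2d}$; see the end of Section \ref{SEC Rank}. The case $m=d+1$ determines the Hankel index of the cube.

\begin{theorem}\label{THM Hankel}
Let $\ell$ be a pseudo-expectation of degree $2d$ with $\rank\ml\le 2^{d+1}-3$. Then $\ell$ is the expectation of a distribution supported on exactly $\rank\ml$ points. For every $n\ge d+1$ there is a pseudo-expectation of rank $2^{d+1}-2$ that is not an expectation.
\end{theorem}

For $d\ge3$ we describe all the examples of rank $2^{d+1}-2$ in Proposition \ref{PROP Classification}. A functional needs a much larger rank to hide the infeasibility of equations of low degree.

\begin{theorem}\label{THM Equations}
Let $\FF$ be any field and let $2\le e\le 2d$. Suppose that $\ell\in R_{2d}^*$ satisfies a system of equations from $R_e$ and that
$$\rank\ml<\rho_d(2d-e+1).$$
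Then $\ell$ is a linear combination of evaluations at solutions of the system. In particular, if a nonzero functional of rank less than $\binom{2d}{d}$ satisfies a quadratic system, then the system has a solution in $\cube^n$.

The threshold is exact over every field. For $e\le d$ it remains exact for pseudo-expectations.
\end{theorem}

The knapsack pseudo-expectation of Grigoriev \cite{Grigoriev} and Laurent \cite{Laurent03}, which satisfies $x_1+\dots+x_{2d}=d+\frac12$, has rank $\binom{2d}{d}$. By Theorem \ref{THM Equations}, no infeasible quadratic system, in any number of variables, has a pseudo-expectation of degree $2d$ and smaller rank. The theorem also shows that the direct construction of \cite{GRT} rules out rank $k$ as soon as $\binom{2d}{d}>k$. So it works with $d=(\frac12+o(1))\log_2k$ in place of $d=k$, in every characteristic.

The number $\rho_d(2d-e+1)$ is the lower bound that the Eisenbud--Green--Harris conjecture \cite{EGH} predicts for the middle Hilbert function of a Gorenstein quotient, with socle degree $2d$, of a complete intersection of type $(2,\dots,2,e)$. We do not use any case of that conjecture.

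Positivity lets us treat inequalities as well. A pseudo-expectation \textit{satisfies} an inequality $g\ge0$ from $R_{2k}$, where $1\le k\le d$, if $\ell(gp^2)\ge0$ for all $p\in R_{d-k}$. Put
$$\tau_j(m)=2^{-m}\sum_{i>j}\binom mi .$$

\begin{theorem}\label{THM Inequalities}
Let $2\le e\le 2d$ and $m=2d-e+1$. Let $\ell$ be a pseudo-expectation of degree $2d$ satisfying a system of equations from $R_e$ and $s$ inequalities from $R_{2k}$. If
$$\rank\ml<\rho_d(m)\qquad\text{and}\qquad \tau_d(m)+s\,\tau_{d-k}(m)<1,$$
then one of the atoms given by Theorem \ref{THM Main} satisfies all of the equations and inequalities.
\end{theorem}

Since $\tau_d(2d-1)<\tau_{d-1}(2d-1)=\frac12$, the second condition holds for quadratic equations together with one quadratic inequality. For $m=\lfloor(2-\varepsilon)d\rfloor$, Hoeffding's inequality shows that it holds for any $s<\exp(\varepsilon^2d/4)-1$ quadratic inequalities. Theorems \ref{THM Hankel} and \ref{THM Inequalities} give the following tests.

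\begin{RC}
Consider the maximization of $f\in R_{2d}$ over $\cube^n$. If the relaxation of order $d$ has an optimal solution of rank at most $2^{d+1}-3$, then its value is the true maximum. If $f$ is quadratic and some pseudo-expectation of rank less than $\binom{2d}{d}$ satisfies the inequality $f-\lambda\ge0$, then $f(v)\ge\lambda$ for some $v\in\cube^n$.
\end{RC}

For $d=5$ these tests apply up to ranks $61$ and $251$, while Theorem \ref{THM Previous}(1) applies up to rank $12$. We will see that the second threshold is exact already for Max-Cut.

The second test needs the whole localizing matrix of $f-\lambda$ to be positive semidefinite. We do not know whether the single inequality $\ell(f)\geq\lambda$ is enough.

\begin{question}
Let $\ell$ be a pseudo-expectation with $\rank\ml<\binom{2d}{d}$. Is $\ell(f)\ge0$ for every quadratic $f$ that is nonnegative on $\cube^n$?
\end{question}

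The answer is yes for $n\le 2d-1$, by the theorem of Fawzi, Saunderson and Parrilo \cite{FSP}.

\subsection{Rectangular moment matrices and Reed--Muller codes}
Theorem \ref{THM Main} is proved by an induction that passes through rectangular matrices. For $a,b\ge0$ and $\ell\in R_{a+b}^*$, let $r_{a,b}(\ell)$ be the rank of the pairing $(p,q)\mapsto\ell(pq)$ on $R_a\times R_b$. For $0\le m\le a+b+1$ put
$$\rho_{a,b}(m)=\sum_{i=m-b}^{a}\binom mi .$$

\begin{theorem}\label{THM Rectangular}
Let $\FF$ be any field, let $\ell\in R_{a+b}^*$ and let $0\le m\le a+b-1$. If $r_{a,b}(\ell)<\rho_{a,b}(m)$, then $\ell$ has a decomposition with fewer than $2^m$ atoms. For every $n\ge m$ there is a functional with $r_{a,b}(\ell)=\rho_{a,b}(m)$ that has no such decomposition.
\end{theorem}

Over $\FF_2$ this describes the multiplication test of Dinur and Guruswami \cite{DG}. To check whether a function $\beta$ has degree at most $k$, the test picks $g\in R_a$ uniformly at random and accepts if $\beta g$ has degree at most $k+a$.

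\begin{cor}\label{COR Test}
Let $\FF=\FF_2$, let $n=k+a+b+1$ with $k,a,b\geq0$, and let $0\le m\le a+b-1$. If $\beta\in R$ has Hamming distance at least $2^m$ from $R_k$, then the test accepts with probability at most $2^{-\rho_{a,b}(m)}$. Equality holds for the indicator function of an $m$-dimensional face.
\end{cor}

The analysis of this test is the closest earlier work to Theorem \ref{THM Rectangular}. With $D=a+b$ and $a=D/4$, the estimate of \cite{DG} used in \cite{KhotSaket},\cite{GRT} gives rank $\Omega(2^{D/4})$ at distance $2^{D-3}$. The exact value $\rho_{a,b}(D-3)$ exceeds $2^{0.81D}$ for large $D$. Harsha and Srinivasan \cite{HS} proved bounds that grow with the distance, for Reed--Muller codes over all prime fields, with a constant factor lost in the logarithm of the distance.

\section{The Main Inequality}\label{SEC Master}

Let $\Gamma\subseteq\cube^n$. Following the notation of \cite{PGI}, let $\Ind_j(\Gamma)$ be the dimension of the restriction of $R_j$ to $\Gamma$, and let $\Dep_j(\Gamma)=|\Gamma|-\Ind_j(\Gamma)$. For $a,b\ge0$ we study
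$$\kappa_{a,b}(\Gamma)=\Ind_a(\Gamma)-\Dep_b(\Gamma)=|\Gamma|-\Dep_a(\Gamma)-\Dep_b(\Gamma).$$
For $m\le a+b+1$, the symmetry of the binomial coefficients gives
\begin{equation}\label{EQN rho}
\rho_{a,b}(m)=2^m\big(1-\tau_a(m)-\tau_b(m)\big)=\kappa_{a,b}(\cube^m).
\end{equation}
This number is symmetric in $a$ and $b$. It is positive for $m\le a+b$ and zero for $m=a+b+1$. Pascal's rule gives
\begin{equation}\label{EQN Pascal}
\rho_{a,b}(m)=\rho_{a-1,b}(m-1)+\rho_{a,b-1}(m-1)\qquad\text{for}\quad a,b,m\ge1.
\end{equation}

\begin{theorem}\label{THM Master}
Let $\Gamma\subseteq\cube^n$ have $N$ points, and let $j\geq0$.
\begin{enumerate}
\item If $N<2^{j+1}$, then $\Dep_j(\Gamma)=0$.
\item If $N\le2^m$, then $\Dep_j(\Gamma)\le\tau_j(m)N$. If moreover $m\le a+b+1$, then
$$\kappa_{a,b}(\Gamma)\ \ge\ \frac{N}{2^m}\,\rho_{a,b}(m)\ \ge\ 0.$$
\item If $a,b\ge1$, $m\le a+b-1$ and $2^m\le N\le2^{m+1}$, then
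$$\kappa_{a,b}(\Gamma)\ \ge\ \rho_{a,b}(m)+\frac{N-2^m}{2^m}\,\rho_{a-1,b-1}(m)\ \ge\ \rho_{a,b}(m).$$
\end{enumerate}
\end{theorem}

We identify an integer $t\ge0$ with the set of positions of the ones in its binary expansion, and write $|t|$ for the size of this set. We use two classical results; see \cite{Bollobas}. The Kruskal--Katona theorem says that, among families of $k$-sets of a given cardinality, the first $k$-sets in the order of the integers contain the fewest $i$-sets, for every $i<k$. The Harris--Kleitman inequality says that a down-closed family $\mathcal A$ and an up-closed family $\mathcal B$ of subsets of an $m$-set satisfy $|\mathcal A\cap\mathcal B|\le2^{-m}|\mathcal A||\mathcal B|$.

Let $D_j(N)$ be the number of integers $0\le t<N$ with $|t|>j$. The next lemma is known \cite{Wei},\cite{KeevashSudakov},\cite{GGHNY}, and we include a short proof.

\begin{lemma}\label{LEMMA Colex}
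If $\Gamma\subseteq\cube^n$ has $N$ points and $j\geq0$, then $\Dep_j(\Gamma)\le D_j(N)$.
\end{lemma}

\begin{proof}
Fix a graded monomial order. The ideal of $\Gamma$ has $N$ standard monomials. They are squarefree and closed under taking divisors, and those of degree at most $j$ form a basis of the restriction of $R_j$ to $\Gamma$. Let $f_i$ be the number of standard monomials of degree $i$, and let $g_i$ be the number of $t<N$ with $|t|=i$. If $f_k\le g_k$ for all $k>j$, we are done.

Suppose that $f_k>g_k$ for some $k>j$. Let $u$ be the least integer with $u\ge N$ and $|u|=k$. The $k$-sets up to and including $u$ are the first $g_k+1$ of them. We claim that every $t<N$ with $|t|<k$ is contained in one of these sets.

Let $p$ be the highest position where $t$ and $u$ differ, so that $p\in u\setminus t$, and let $h$ be the number of their common ones above $p$. Then $u$ has $k-h-1$ ones in the positions $0,\dots,p-1$. If $p=k-h-1$, then $u$ contains all of these positions, and so $t\subset u$. Otherwise $p\ge k-h$, and we can enlarge $t$ to a $k$-set using only positions below $p$. This $k$-set is smaller than $u$, which proves the claim.

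The Kruskal--Katona theorem now gives $f_i\ge g_i$ for all $i\le j$. Hence $\Ind_j(\Gamma)\ge N-D_j(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM Master}]
The least integer with more than $j$ binary ones is $2^{j+1}-1$. Thus $D_j(N)=0$ for $N<2^{j+1}$, which proves (1).

For $N\le2^m$, the integers $0,\dots,N-1$ form a down-closed family of subsets of an $m$-set. The Harris--Kleitman inequality gives
\begin{equation}\label{EQN Harris}
D_j(N)\le\tau_j(m)N.
\end{equation}
Together with Lemma \ref{LEMMA Colex} and \eqref{EQN rho}, this proves (2).

For (3) write $N=2^m+N'$. Since $|2^m+t|=|t|+1$ for $t<2^m$, we have $D_j(N)=2^m\tau_j(m)+D_{j-1}(N')$ for $j\geq1$. Therefore
$$\kappa_{a,b}(\Gamma)\ \ge\ N-D_a(N)-D_b(N)\ =\ \rho_{a,b}(m)+N'-D_{a-1}(N')-D_{b-1}(N').$$
By \eqref{EQN Harris} and \eqref{EQN rho}, the last three terms add up to at least $2^{-m}N'\rho_{a-1,b-1}(m)$. This is nonnegative because $m\le(a-1)+(b-1)+1$.
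\end{proof}

\section{Proofs of Decomposition Results}\label{SEC Rank}

We will use the following fact twice: restricting a bilinear pairing to subspaces of codimensions $s$ and $t$ lowers its rank by at most $s+t$. For $a=b$ the first lemma is the estimate used in \cite[Section 4]{PGI}.

\begin{lemma}\label{LEMMA Ind-Dep}
If $\ell\in R_{a+b}^*$ has a decomposition with set of atoms $\Gamma$, then
$$\kappa_{a,b}(\Gamma)\le r_{a,b}(\ell)\le|\Gamma|.$$
\end{lemma}

\begin{proof}
The pairing $\sum c_vp(v)q(v)$ on $\FF^\Gamma\times\FF^\Gamma$ has rank $|\Gamma|$. The images of $R_a$ and $R_b$ in $\FF^\Gamma$ have codimensions $\Dep_a(\Gamma)$ and $\Dep_b(\Gamma)$.
\end{proof}

This lower bound can be negative when $\Gamma$ is large, so it cannot be applied to an arbitrary decomposition. We will instead build a decomposition one facet at a time, in such a way that the number of atoms never leaves the range of Theorem \ref{THM Master}.

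Let $n,a,b\ge1$. Write $x=x_n$, and let $R'$ be the ring of functions of $x_1,\dots,x_{n-1}$. To $\ell\in R_{a+b}^*$ we associate two functionals on $R'_{a+b-1}$:
$$\ell^1(p)=\ell(xp),\qquad\qquad\ell^0(p)=\ell\big((1-x)p\big).$$
A recursion of the following kind is also used in \cite{DG}.

\begin{lemma}\label{LEMMA Split}
We have $r_{a,b}(\ell)\ge r_{a-1,b}(\ell^1)+r_{a,b-1}(\ell^0)$.
\end{lemma}

\begin{proof}
Use the direct sums $R_a=xR'_{a-1}\oplus R'_a$ and $R_b=R'_b\oplus(1-x)R'_{b-1}$. Since $x(1-x)=0$, the matrix of the pairing has the form
$$\begin{pmatrix}A&0\\ *&B\end{pmatrix}.$$
Here $A$ is the matrix of $\ell^1$ on $R'_{a-1}\times R'_b$, and $B$ is the matrix of $\ell^0$ on $R'_a\times R'_{b-1}$.
\end{proof}

Passing to $\ell^0$ or $\ell^1$ costs one degree. The next lemma shows that, once one facet has been decomposed, we can move to the other facet with no loss of degree and still control the rank.

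\begin{lemma}\label{LEMMA Peel}
Let $\ell^1=\sum_{v\in\Gamma_1}c_v\ev_v$ be a decomposition, with $\Gamma_1\subseteq\cube^{n-1}$. Define $\ell'$ on $R'_{a+b}$ by $\ell'(p)=\ell(p)-\sum_{v\in\Gamma_1}c_vp(v)$. Then
\begin{equation}\label{EQN Peel}
\ell(p)=\sum_{v\in\Gamma_1}c_v\,p(v,1)+\ell'(p|_{x=0})\qquad\text{for all}\quad p\in R_{a+b},
\end{equation}
and
$$r_{a,b}(\ell)\ge r_{a,b}(\ell')+\kappa_{a-1,b-1}(\Gamma_1).$$
\end{lemma}

\begin{proof}
Write $p=p_0+xp_1$ with $p_0\in R'_{a+b}$ and $p_1\in R'_{a+b-1}$. Then
$$\ell(p)=\ell(p_0)+\ell^1(p_1)=\ell'(p_0)+\sum_{v\in\Gamma_1}c_v\big(p_0(v)+p_1(v)\big),$$
which is \eqref{EQN Peel}.

For $j=a,b$ let $V_j=\FF^{\Gamma_1}\oplus R'_j$. Pair $V_a$ with $V_b$ by the direct sum of the diagonal pairing with entries $c_v$ and the pairing defined by $\ell'$. This pairing has rank $|\Gamma_1|+r_{a,b}(\ell')$. By \eqref{EQN Peel}, the pairing defined by $\ell$ is its pullback along the maps
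$$\varphi_j:R_j\rightarrow V_j,\qquad\varphi_j(p_0+xp_1)=\big((p_0+p_1)|_{\Gamma_1},\ p_0\big),$$
where $p_0\in R'_j$ and $p_1\in R'_{j-1}$. The image of $\varphi_j$ has dimension $\dim R'_j+\Ind_{j-1}(\Gamma_1)$, and hence codimension $\Dep_{j-1}(\Gamma_1)$. Therefore
$$r_{a,b}(\ell)\ge r_{a,b}(\ell')+|\Gamma_1|-\Dep_{a-1}(\Gamma_1)-\Dep_{b-1}(\Gamma_1),$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM Rectangular}]
If one of $a$, $b$, $m$ is zero, then $\rho_{a,b}(m)=1$. The products of elements of $R_a$ and $R_b$ span $R_{a+b}$, so the hypothesis gives $\ell=0$, which has the empty decomposition. We may therefore assume that $a,b,m\ge1$. We use induction on $n$, for all $a$, $b$ and $m$ at once. For $n=0$ the cube is a single point and there is nothing to prove.

Let $n\ge1$ and suppose that $r_{a,b}(\ell)<\rho_{a,b}(m)$. By Lemma \ref{LEMMA Split} and \eqref{EQN Pascal}, at least one of the inequalities
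$$r_{a-1,b}(\ell^1)<\rho_{a-1,b}(m-1),\qquad\qquad r_{a,b-1}(\ell^0)<\rho_{a,b-1}(m-1)$$
holds. Exchanging $x$ with $1-x$ and $a$ with $b$ if necessary, we may assume that the first one does. Since $m-1\le(a-1)+b-1$, the induction hypothesis gives a decomposition of $\ell^1$ whose set of atoms $\Gamma_1$ has fewer than $2^{m-1}$ points.

By Theorem \ref{THM Master}(2) we have $\kappa_{a-1,b-1}(\Gamma_1)\ge0$. The functional $\ell'$ of Lemma \ref{LEMMA Peel} therefore satisfies
$$r_{a,b}(\ell')\le r_{a,b}(\ell)<\rho_{a,b}(m).$$
It involves only $n-1$ variables, so by induction it has a decomposition whose set of atoms $\Gamma_0$ has fewer than $2^m$ points.

By \eqref{EQN Peel}, the functional $\ell$ has a decomposition with set of atoms
$$\Gamma=(\Gamma_1\times\{1\})\cup(\Gamma_0\times\{0\}),$$
and $|\Gamma|<2^{m-1}+2^m<2^{m+1}$. If $|\Gamma|\ge2^m$, then Lemma \ref{LEMMA Ind-Dep} and Theorem \ref{THM Master}(3) give
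$$r_{a,b}(\ell)\ge\kappa_{a,b}(\Gamma)\ge\rho_{a,b}(m),$$
contrary to our assumption. Hence $|\Gamma|<2^m$, and the induction is complete.

For the last statement, let $|v|$ denote the number of ones of $v$, and consider
\begin{equation}\label{EQN Alternating}
\chi_m=\sum_{v\in\cube^m}(-1)^{|v|}\ev_{(v,0,\dots,0)}.
\end{equation}
This functional vanishes on $R_{m-1}$, and it is nonzero on $x_1\cdots x_m\in R_{a+b}$. By Theorem \ref{THM Master}(1), each of its decompositions has at least $2^m$ atoms. To find its rank we may take $n=m$. The pairing defined by $\chi_m$ is then nondegenerate on $R$. The orthogonal complement of $R_b$ contains $R_{m-b-1}$, and the two spaces have the same dimension. Since $R_{m-b-1}\subseteq R_a$, we obtain $r_{a,b}(\chi_m)=\dim R_a-\dim R_{m-b-1}=\rho_{a,b}(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM Main}]
The existence of the decomposition and the examples of rank $\rho_d(m)$ are the case $a=b=d$ of Theorem \ref{THM Rectangular}. Two decompositions with fewer than $2^m$ atoms involve fewer than $2^{2d}$ points in total, so they coincide by Theorem \ref{THM Master}(1). The bounds on $N$ follow from Lemma \ref{LEMMA Ind-Dep} and Theorem \ref{THM Master}(2). For $m=2d-1$, the standard estimate $\binom{2d}{d}\ge 2^{2d-1}/\sqrt d$ gives $N\le\sqrt d\,\rank\ml$.

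It remains to construct real functionals of rank $\binom{2d}{d}$ that need many atoms. Let $n=2d-1+K$ and $P=\{1,\dots,2d-1\}$, and choose real numbers $\theta_j$, for the $K$ indices $j\notin P$, that are linearly independent over $\QQ$. Let $\ell(x_Px_j)=\theta_j$ for $j\notin P$, and let $\ell$ vanish on all other monomials.

The nonzero rows of $\ml$ are indexed by the $d$-subsets of $P$ and by the sets $S\cup\{j\}$ with $S\subset P$, $|S|=d-1$ and $j\notin P$. Rows of the second kind with the same $S$ are proportional, and any other two nonzero rows have disjoint supports. Hence $\rank\ml=\binom{2d-1}{d}+\binom{2d-1}{d-1}=\binom{2d}{d}$. In any decomposition of $\ell$, each $\theta_j$ is a sum of some of the weights. There are therefore at least $K$ atoms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM Equations}]
Let $m=2d-e+1$. By Theorem \ref{THM Main} we can write $\ell=\sum_{v\in\Gamma}c_v\ev_v$ with $|\Gamma|<2^m$. By Theorem \ref{THM Master}(1), for each $v\in\Gamma$ there is $q_v\in R_{2d-e}$ that equals $1$ at $v$ and vanishes on the rest of $\Gamma$. For every equation $f=0$ of the system we get $0=\ell(fq_v)=c_vf(v)$. Thus every atom is a solution.

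The functional $\chi_m$ of \eqref{EQN Alternating} has rank $\rho_d(m)$ and vanishes on $R_{2d-e}$. For $n>m$ it therefore satisfies the infeasible system $x_n=0$, $x_n-1=0$, regarded as a system from $R_e$. The positive semidefinite examples are given in Proposition \ref{PROP Knapsack} below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR Test}]
Over $\FF_2$, the orthogonal complement of $R_j$ for the pairing $\sum_vp(v)q(v)$ is $R_{n-j-1}$. Define $\ell\in R_{a+b}^*$ by $\ell(p)=\sum_v\beta(v)p(v)$. Its decompositions correspond to the elements of $\beta+R_k$, so the least number of atoms is the distance from $\beta$ to $R_k$. We have $\beta g\in R_{k+a}$ exactly when $\ell(gq)=0$ for all $q\in R_b$. The test therefore accepts with probability $2^{-r_{a,b}(\ell)}$, and Theorem \ref{THM Rectangular} applies. The indicator function of an $m$-dimensional face gives $\ell=\chi_m$, up to a symmetry of the cube.
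\end{proof}

The decomposition can be found by a recursion like the sparse interpolation algorithm of Roth and Benedek \cite{RothBenedek}. Suppose that $\ell\in R_D^*$ has a decomposition with fewer than $2^m$ atoms, where $m\le D-1$. The cases $m=0$ and $n=0$ are trivial. Otherwise, search recursively for decompositions of $\ell^0$ and $\ell^1$ with fewer than $2^{m-1}$ atoms, and verify each answer. At least one search succeeds. By Theorem \ref{THM Master}(1), any successful search returns the true atoms and weights on its facet, because $2^{m-1}+2^m<2^D$. Then continue with the functional $\ell'$ of Lemma \ref{LEMMA Peel}. The total number of calls is at most $(n+1)\sum_{j\le m}2^j\binom nj$, which is polynomial in $\dim R_D$.

\section{Positive Functionals of Low Rank}\label{SEC Positive}

From now on $\FF=\RR$. We need to compare the signs of the weights with the signature of the moment matrix. Sign counts of this kind are used in \cite{GB2012} and \cite{BGP}.

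\begin{lemma}\label{LEMMA Signs}
Let $Q(p)=\sum_{v\in\Gamma}c_vp(v)^2$ be a quadratic form on $\RR^\Gamma$ with exactly $\nu$ negative coefficients.
\begin{enumerate}
\item If $Q$ is positive semidefinite on a subspace of codimension $t$, then $\nu\le t$.
\item Suppose that all $c_v$ are nonzero, and let $W$ be a totally isotropic subspace of dimension $\nu$. Then the restriction of $Q$ to $W^\perp$ is positive semidefinite of rank $|\Gamma|-2\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $Q$ is negative definite on a coordinate subspace of dimension $\nu$, which gives (1). In (2), it is positive definite on a subspace of codimension $\nu$, so it cannot be negative semidefinite on a subspace of dimension $\nu+1$. If $p\in W^\perp$ had $Q(p)<0$, then $W+\RR p$ would be such a subspace. Finally, $W^\perp$ has dimension $|\Gamma|-\nu$ and its radical is $W$.
\end{proof}

We now construct the extremal pseudo-expectations. For $e=1$ the following is the knapsack functional of Grigoriev and Laurent. See \cite{KuniskyMoore} for an account of other proofs of its positivity.

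\begin{prop}\label{PROP Knapsack}
Let $1\le e\le d$, let $m=2d-e+1$ and let $n\ge m$. Put
$$F=\prod_{k=m-d}^{d}\Big(k+\tfrac12-x_1-\dots-x_m\Big)\in R_e.$$
Then $F$ has no zero on the cube, and there is a pseudo-expectation of degree $2d$ and rank $\rho_d(m)$ that satisfies $F=0$.
\end{prop}

\begin{proof}
Every factor of $F$ takes values in $\frac12+\mathbb Z$, so $F$ has no zero. We may assume that $n=m$, since additional variables can be set to zero. Let $h=m-d$ and define
$$\ell=\sum_{v\in\cube^m}c_v\ev_v,\qquad c_v=\frac{(-1)^{|v|-h}}{F(v)}.$$
For $q\in R_{m-1}=R_{2d-e}$ we have $\ell(Fq)=\pm\chi_m(q)=0$.

Next we count the negative weights. For $|v|\le h$ all factors of $F(v)$ are positive. For $h\le|v|\le d+1$ exactly $|v|-h$ of them are negative, and for $|v|\ge d+1$ all $d+1-h$ of them are negative. Hence $c_v<0$ precisely when
$$|v|\in\{h-1,h-3,\dots\}\qquad\text{or}\qquad|v|\in\{d+2,d+4,\dots\}.$$
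The second condition says that $m-|v|\in\{h-2,h-4,\dots\}$. The number of negative weights is therefore
$$\nu=\sum_{i\le h-1}\binom mi=\dim R_{h-1}.$$

Consider the form $\sum c_vp(v)^2$ on $R$, and let $W=F\cdot R_{h-1}$. This subspace has dimension $\nu$, and it lies in $R_d$ because $e+h-1=d$. It is orthogonal to $R_d$ because $h-1+d=m-1$, so in particular it is totally isotropic. Since $\dim R_d=2^m-\nu$, we have $W^\perp=R_d$. By Lemma \ref{LEMMA Signs}(2), the matrix $\ml$ is positive semidefinite of rank $2^m-2\nu=\rho_d(m)$.

For $|S|\le d$ both $x_S$ and $1-x_S$ are their own squares. Thus the diagonal entries of $\ml$ lie between $0$ and $\ell(1)$. Since $\ml\ne0$ we have $\ell(1)>0$, and we can rescale so that $\ell(1)=1$.
\end{proof}

This completes the proof of Theorem \ref{THM Equations}. It also shows that the second rank criterion of Section \ref{SEC Results} is exact for Max-Cut. Take $e=1$, and encode the cuts of the complete graph $K_{2d+1}$ by $x\in\cube^{2d}$, with the last vertex fixed on side $0$. The size of the cut is
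$$f=|x|(2d+1-|x|)=(d+\tfrac12)^2-F^2.$$
Our functional has rank $\binom{2d}{d}$, and it satisfies $f-(d+\frac12)^2\ge0$ because $\ell(F^2p^2)=0$ for all $p\in R_{d-1}$. The largest cut has only $d(d+1)$ edges.

\section{Proofs of Positivity Results}

\begin{proof}[Proof of Theorem \ref{THM Hankel}]
Apply Theorem \ref{THM Main} with $m=d+1$ if $d\ge2$, and with $m=1$ if $d=1$. We obtain a decomposition of $\ell$ whose set of atoms $\Gamma$ has fewer than $2^{d+1}$ points. By Theorem \ref{THM Master}(1) we have $\Dep_d(\Gamma)=0$. Lemma \ref{LEMMA Signs}(1) shows that all weights are positive, and Lemma \ref{LEMMA Ind-Dep} shows that $|\Gamma|=\rank\ml$.

Proposition \ref{PROP Knapsack} with $e=d$ gives a pseudo-expectation of rank $\rho_d(d+1)=2^{d+1}-2$ with $\ell(F^2)=0$. Since $F^2$ is strictly positive on the cube, $\ell$ is not an expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM Inequalities}]
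Let $\ell=\sum_{v\in\Gamma}c_v\ev_v$ be the decomposition given by Theorem \ref{THM Main}, so that $0<|\Gamma|<2^m$. The proof of Theorem \ref{THM Equations} shows that every atom satisfies the equations.

Let $g_1\geq0,\dots,g_s\ge0$ be the inequalities. By Lemma \ref{LEMMA Signs}(1), at most $\Dep_d(\Gamma)$ atoms have $c_v<0$. The same lemma, applied to the form $\sum c_vg_i(v)p(v)^2$ and the image of $R_{d-k}$, shows that at most $\Dep_{d-k}(\Gamma)$ atoms have $c_vg_i(v)<0$. By Theorem \ref{THM Master}(2),
$$\Dep_d(\Gamma)+s\Dep_{d-k}(\Gamma)\ \le\ \big(\tau_d(m)+s\,\tau_{d-k}(m)\big)|\Gamma|\ <\ |\Gamma|.$$
Hence some atom $v$ has $c_v>0$ and $c_vg_i(v)\ge0$ for all $i$. This atom satisfies every inequality.
\end{proof}

We finish by describing the examples of least rank in Theorem \ref{THM Hankel}. By a \textit{subcube} of dimension $k$ we mean the image of an injective map $\cube^k\rightarrow\cube^n$ each of whose coordinates is $0$, $1$, $y_i$ or $1-y_i$ for some $i$. The condition on the weights below has the same form as in Blekherman's construction of extreme rays for ternary sextics and quaternary quartics \cite{GB2012}.

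\begin{prop}\label{PROP Classification}
Let $d\ge3$, and let $\ell\in R_{2d}^*$ satisfy $\ell(1)=1$. The following are equivalent.
\begin{enumerate}
\item The functional $\ell$ is a pseudo-expectation of rank $2^{d+1}-2$ and is not an expectation.
\item There is a decomposition $\ell=\sum_{v\in\Gamma}c_v\ev_v$ in which $\Gamma$ is a subcube of dimension $d+1$, exactly one weight is negative, and $\sum_{v\in\Gamma}1/c_v=0$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $\Gamma$ be any subcube of dimension $d+1$, with coordinates $y$ and nonzero weights $c_y$. The restriction of $R_d$ to $\Gamma$ is the hyperplane $\sum(-1)^{|y|}p(y)=0$. With respect to $Q(p)=\sum c_yp(y)^2$ this hyperplane is $u^\perp$, where $u(y)=(-1)^{|y|}/c_y$. The restriction of $Q$ to $u^\perp$ has rank $2^{d+1}-2$ if and only if $u$ is isotropic, that is, if and only if $\sum1/c_y=0$.

Assume (2). By the above and Lemma \ref{LEMMA Signs}(2), $\ell$ is a pseudo-expectation of rank $2^{d+1}-2$. Suppose that it came from a distribution with support $\Gamma'$. Then $\Ind_d(\Gamma')=2^{d+1}-2$, and so $|\Gamma'|\le2^{d+1}-2$ by Theorem \ref{THM Master}(1). We would have two different decompositions of $\ell$ involving fewer than $2^{2d+1}$ points, which contradicts Theorem \ref{THM Master}(1).

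Assume (1). Since $d\ge3$, we have $d+2\le2d-1$ and
$$\rho_d(d+2)=2^{d+2}-2(d+3)>2^{d+1}-2.$$
By Theorem \ref{THM Main}, $\ell$ has a decomposition with $|\Gamma|<2^{d+2}$. Some weight is negative, so $\Dep_d(\Gamma)\ge1$ and therefore $|\Gamma|\ge2^{d+1}$. Lemma \ref{LEMMA Ind-Dep} and Theorem \ref{THM Master}(3) give
$$2^{d+1}-2\ \ge\ \kappa_{d,d}(\Gamma)\ \ge\ 2^{d+1}-2+\frac{|\Gamma|-2^{d+1}}{2^{d+1}}\,\rho_{d-1,d-1}(d+1).$$
The last factor is positive because $d+1\le2d-2$. Hence $|\Gamma|=2^{d+1}$.

Now consider the standard monomials of $\Gamma$ for a graded order. There are $2^{d+1}$ of them, and one has degree greater than $d$. They must be exactly the divisors of a monomial $x_P$ with $|P|=d+1$. It follows that $\Gamma$ projects bijectively onto $\cube^P$, and that every coordinate agrees on $\Gamma$ with an affine function of the $x_i$, $i\in P$. A real affine function on $\cube^P$ with values in $\{0,1\}$ is one of $0$, $1$, $x_i$, $1-x_i$. Thus $\Gamma$ is a subcube and $\Dep_d(\Gamma)=1$. By Lemma \ref{LEMMA Signs}(1) exactly one weight is negative, and the first paragraph gives $\sum1/c_v=0$.
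\end{proof}

\end{document}
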